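# Quasilimiting behavior of killed diffusions by monotone convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolb and Steinsaltz [*Ann. Probab.* **40** (2012) 162–212] determined when a killed diffusion on the half-line, conditioned on survival, has a limiting distribution. They assumed that the killing rate at infinity is separated from the bottom of the spectrum. We give a short proof of their theorem. Because two paths cannot cross without meeting, the suitably normalized transition density from the origin increases in time to the principal eigenfunction, and its increments control every other starting point. Dominated convergence then shows, with no separation assumption, that the conditioned process converges if this eigenfunction is integrable and escapes to infinity if it is not. The criteria for integrability follow by integrating the eigenvalue equation once.

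*AMS subject classifications.* Primary 60J60; secondary 60J35.

*Key words.* Killed diffusions, Yaglom limit, total positivity.

## 1. Introduction

### 1.1. Background and history

Consider a diffusion $X$ on $[0,\infty)$ with generator $-L=\frac12\frac{d^2}{dx^2}+b\frac{d}{dx}-\kappa$ and lifetime $\tau_\partial$. It is killed at rate $\kappa$, and possibly also at $0$. The Yaglom problem is to find the limit as $t\to\infty$ of
$$\mu_t^\nu=\mathbb P_\nu(X_t\in\cdot\mid\tau_\partial>t).$$
The natural candidate has density proportional to the positive solution $\varphi$ of $L\varphi=\lambda_0\varphi$, where $\lambda_0$ is the bottom of the spectrum.

Mandl (1961) and Collet, Martínez and San Martín (1995) studied killing at the boundary. Steinsaltz and Evans (2007) allowed internal killing. They showed that $\mu_t^\nu$ either converges or escapes to infinity when $\kappa$ stays away from $\lambda_0$ near infinity. Kolb and Steinsaltz (2012) determined which alternative occurs.

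Their proof uses the Steinsaltz–Evans dichotomy, the limit-point property, Weyl's eigenfunction expansion, stability of the essential spectrum, the parabolic Harnack inequality and potential theory. Hening and Kolb (2019) follow a similar route for a singular boundary. The probabilistic criteria of Champagnat and Villemonais (2017, 2023) avoid spectral theory, but they yield exponential convergence. They therefore do not cover such cases as absorbed Brownian motion with constant negative drift.

Our argument draws on a different line of work.

- The crossing inequality, Lemma 2.2, is due to Karlin and McGregor (1959).
- Monotonicity in time for a process started at an endpoint, as in Lemma 3.2(a), belongs to the classical theory of total positivity; see Karlin (1964).
- The closest precedent is Ferrari and Rolla (2015). For a class of discrete chains they show that the conditioned law from the minimal state increases stochastically, and hence converges if a quasistationary distribution exists.
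- Summing the eigenvalue equation is a standard device for birth–death processes. Van Doorn (2012) gives discrete counterparts of the criteria in Section 5, as conditions for a quasistationary distribution to exist.

The step we add is the upper estimate in Lemma 3.2(b). It gives the ratio limit and a dominating function together, for every starting point.

### 1.2. Heuristics

Suppose that $0$ is not absorbing, and let $p$ be the transition density. Moving the starting point $x$ to the right favors the endpoint $y$ over the endpoint $0$. In other words, the ratio $p(t,x,y)/p(t,x,0)$ increases with $x$.

By the Markov property, the ratio for starting point $0$ at time $t+1$ is an average of the ratios at time $t$ over all starting points. An average is at least the minimum, so the ratio for starting point $0$ increases with time. Once it has nearly converged, the average is close to the minimum. This forces the ratio for any fixed starting point to be close to the minimum too.

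The limit is $\varphi(y)/\varphi(0)$, and from the origin it is approached from below. So if $\varphi$ is integrable, no mass can be lost at infinity.

### 1.3. Main results

We work under the standing assumptions of Kolb and Steinsaltz, recalled in Section 2. The speed measure is $\Gamma$, and $\nu$ is any compactly supported initial distribution.

(i) *Convergence on compacta.* On every bounded interval, the conditioned law converges to the normalized restriction of $\varphi\,d\Gamma$ (Theorem 4.1).

(ii) *Dichotomy.* The conditioned process either converges to the quasistationary distribution proportional to $\varphi\,d\Gamma$ or escapes to infinity. The alternative does not depend on $\nu$ (Theorem 4.1).

(iii) *High killing.* If $\liminf_{x\to\infty}\kappa(x)>\lambda_0$, it converges (Theorem 5.1).

(iv) *Low killing.* If $\limsup_{x\to\infty}\kappa(x)<\lambda_0$, it converges when the unkilled process is recurrent and escapes when that process is transient. If $\kappa(x)\to K$, the escape has exponential rate $\lambda_0-K$ (Theorems 5.2 and 5.3).

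(v) *Integrability.* Convergence is equivalent to $\int\varphi\,d\Gamma<\infty$ (Theorem 4.1).

These contain the five main results of Kolb and Steinsaltz (2012), stated there as Theorems 2.6, 3.15, 4.3, 4.7, 4.9 and 5.1. The shorter proof also gives more:

- Items (ii) and (v) need no condition on $\kappa$ at infinity. They cover oscillating killing rates and the borderline case $K=\lambda_0$ excluded there.
- The alternative in (iv) is decided even when $\kappa$ has no limit.

Beyond standard facts about the diffusion and its transition density, we use only the abstract spectral theorem and elementary properties of linear differential equations.

## 2. Assumptions, definitions and previous results

### 2.1. The operator and the process

Let $b\in L^1_{\rm loc}([0,\infty))\cap C((0,\infty))$, let $0\le\kappa\in C([0,\infty))$, and let $\alpha\in[0,\infty]$. Put
$$\gamma(x)=\exp\Big(2\int_0^xb(s)\,ds\Big),\qquad \Gamma(dx)=\gamma(x)\,dx .$$
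We assume that $\infty$ is inaccessible. This means that for one, and hence every, $a>0$,
$$\int_a^\infty\gamma(y)^{-1}\int_a^y\gamma(x)\,dx\,dy=\infty. \tag{2.1}$$
The unkilled process, reflected at $0$, then does not explode. It is recurrent exactly when $\int_0^\infty\gamma^{-1}\,dx=\infty$.

Let $L$ be the self-adjoint operator on $L^2(\Gamma)$ associated with the form
$$\mathcal E(u)=\alpha u(0)^2+\int_0^\infty\big(\tfrac12u'^2+\kappa u^2\big)\,d\Gamma .$$
The form domain consists of the locally absolutely continuous $u\in L^2(\Gamma)$ with $\mathcal E(u)<\infty$. For $\alpha=\infty$ we drop the first term and require $u(0)=0$. If $u\in\mathcal D(L)$, then $u$ and $\gamma u'$ are locally absolutely continuous on $[0,\infty)$, and
$$Lu=-\frac1{2\gamma}(\gamma u')'+\kappa u,\qquad u'(0)=2\alpha u(0).$$
When $\alpha=\infty$ the boundary condition reads $u(0)=0$.

The state space of $X$ is $I=[0,\infty)$ if $\alpha<\infty$, and $I=(0,\infty)$ if $\alpha=\infty$. Like every regular one-dimensional diffusion, $X$ has a transition density $p(t,x,y)$ with respect to $\Gamma$. This density is symmetric, strictly positive and jointly continuous on $(0,\infty)\times I^2$, and it satisfies the Chapman–Kolmogorov equation [Itô and McKean (1965), Section 4.11]. For $u\in L^2(\Gamma)$, the function $\int p(t,\cdot,y)u(y)\,\Gamma(dy)$ is the continuous version of $e^{-tL}u$.

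For real $\lambda$, let $\varphi_\lambda$ solve the differential equation $L\varphi_\lambda=\lambda\varphi_\lambda$ with
$$\varphi_\lambda(0)=\frac1{1+\alpha},\qquad\varphi_\lambda'(0)=\frac{2\alpha}{1+\alpha}.$$
For $\alpha=\infty$ these values are $0$ and $2$. Write $\lambda_0=\inf\operatorname{spec}L$ and $\varphi=\varphi_{\lambda_0}$. We call $\varphi$ the principal eigenfunction, although it need not lie in $L^2(\Gamma)$.

### 2.2. Quasilimiting behavior

An initial distribution is a probability measure $\nu$ on $I$. We call it compactly supported if it is carried by a bounded set. An event $\{X_t\in A\}$ is understood to include $\{\tau_\partial>t\}$.

The process *converges on compacta* from $\nu$ if, for all $z>0$ and all Borel sets $A\subset[0,z]$,
$$\mathbb P_\nu(X_t\in A\mid X_t\le z)\longrightarrow\frac{\int_A\varphi\,d\Gamma}{\int_0^z\varphi\,d\Gamma}.$$
It *escapes to infinity* if $\mu_t^\nu([0,z])\to0$ for all $z$. A distribution $\pi$ is *quasistationary* if $\mu_t^\pi=\pi$ for all $t$.

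### 2.3. Previous results

We need two classical facts, and include their proofs. The first comes from Sturm–Liouville theory and was used in this setting by Mandl (1961).

**Lemma 2.1.** *The number $\lambda_0$ is the largest $\lambda$ for which $\varphi_\lambda>0$ on $(0,\infty)$.*

*Proof.* Suppose that $\varphi_\lambda>0$ on $(0,\infty)$. For $u$ in the form domain with bounded support, integration by parts gives
$$\mathcal E(u)-\lambda\int u^2\,d\Gamma=\frac12\int\varphi_\lambda^2\,\big((u/\varphi_\lambda)'\big)^2\,d\Gamma\ge0 .$$
(When $\alpha=\infty$, the boundary term vanishes because $u(x)^2=o(x)$.) Multiplying by cutoffs $\chi(x/n)$ shows that such $u$ are dense in the form domain. Hence $\lambda\le\lambda_0$.

If $\varphi(c)=0$ for some $c>0$, then $u=\varphi\mathbf 1_{[0,c]}$ satisfies $\mathcal E(u)=\lambda_0\int u^2\,d\Gamma$. As a minimizer of the Rayleigh quotient, $u$ lies in $\mathcal D(L)$, so it is $C^1$. This forces $\varphi(c)=\varphi'(c)=0$, which is impossible. $\square$

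**Lemma 2.2** [Karlin and McGregor (1959)]. *For $x\le x'$ and $y\le y'$ in $I$,*
$$p(t,x,y')\,p(t,x',y)\le p(t,x,y)\,p(t,x',y'). \tag{2.2}$$

*Proof.* We may assume $x<x'$ and $y<y'$. Choose disjoint intervals $A\ni y$ and $A'\ni y'$. Run independent copies $X$ and $X'$ from $x$ and $x'$, and let $T$ be the first time they meet while both are alive. By continuity of paths, $T<t$ on the event $\{X_t\in A',X'_t\in A\}$. By the strong Markov property, exchanging the paths after $T$ preserves their joint law. Therefore
$$\mathbb P(X_t\in A',X_t'\in A)=\mathbb P(X_t\in A,X_t'\in A',T<t)\le\mathbb P(X_t\in A,X_t'\in A').$$
Divide by $\Gamma(A)\Gamma(A')$ and shrink the intervals. $\square$

## 3. Analytic results

### 3.1. The kernel at the boundary

To treat all boundary conditions together, we make the usual ground state transform. Put $\rho=\varphi^2\gamma$ and $m(dx)=\rho(x)\,dx$. In this section, norms and inner products are those of $L^2(m)$. The operator
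$$H=\varphi^{-1}(L-\lambda_0)\varphi,\qquad Hf=-\frac1{2\rho}(\rho f')',$$
is self-adjoint and nonnegative on $L^2(m)$. The contraction semigroup $Q_t=e^{-tH}$ has the kernel
$$q_t(x,y)=\frac{e^{\lambda_0t}\,p(t,x,y)}{\varphi(x)\varphi(y)}$$
with respect to $m$.

Let $f\in\mathcal D(H)$ and $u=\varphi f$. Then $\rho f'=\gamma(u'\varphi-u\varphi')$ vanishes at $0$, because $u$ and $\varphi$ satisfy the same boundary condition. Thus $f'(x)=-2\rho(x)^{-1}\int_0^xHf\,dm$. By the Cauchy–Schwarz inequality,
$$|f'(x)|\le\omega(x)\,\|Hf\|,\qquad\omega(x):=2\,m([0,x])^{1/2}/\rho(x). \tag{3.1}$$
Near $0$ we have $\rho(x)\asymp1$ if $\alpha<\infty$, and $\rho(x)\asymp x^2$ if $\alpha=\infty$. In both cases $\omega(x)=O(x^{-1/2})$ is integrable at $0$. So $f$ extends continuously to $0$, and
$$f=f(0)-VHf,\qquad Vg(y):=\int_0^y\frac2{\rho(x)}\int_0^xg\,dm\,dx. \tag{3.2}$$
It also follows from (3.1) that evaluation at any point of $[0,\infty)$ is continuous in the graph norm of $H$.

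**Lemma 3.1.** *The kernel $q_t$ extends to a continuous, strictly positive, symmetric function on $[0,\infty)^2$. The extension satisfies the inequality (2.2), and*
$$q_{s+t}(x,y)=\int q_s(x,z)\,q_t(z,y)\,m(dz),\qquad x,y\ge0. \tag{3.3}$$

*Proof.* Only $\alpha=\infty$ needs an argument. Write $k_{t,x}=q_t(x,\cdot)$ for $x>0$. Apply (3.1) to $f=Q_tg$ and take the supremum over $\|g\|\le1$. Since $\|HQ_t\|\le1/t$, we get
$$\|k_{t,x'}-k_{t,x}\|\le t^{-1}\int_x^{x'}\omega(z)\,dz,\qquad 0<x<x'.$$
Hence $k_{t,x}$ has a limit $k_{t,0}\ge0$ in $L^2(m)$ as $x\downarrow0$. The formula $q_{s+t}(x,y)=\langle k_{s,x},k_{t,y}\rangle$ now defines a continuous extension, with $q_t(0,\cdot)=k_{t,0}$. Symmetry, (2.2) and (3.3) pass to the limit.

We have $q_{3t}(x,y)=\langle k_{t,x},Q_tk_{t,y}\rangle$, and $q_t>0$ on $(0,\infty)^2$. So strict positivity follows once $k_{t,0}\neq0$. If $k_{t,0}$ were zero, every function in the range of $Q_t$ would vanish at $0$. By the spectral theorem this range is dense in $\mathcal D(H)$ for the graph norm, so every $f\in\mathcal D(H)$ would vanish at $0$. But $\mathcal D(H)$ contains the smooth functions of bounded support that equal $1$ near $0$. $\square$

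### 3.2. Monotonicity in time

Define
$$Z(t)=q_t(0,0),\qquad w_t(y)=q_t(0,y)/Z(t).$$
The function $Z(t)=\|q_{t/2}(0,\cdot)\|^2$ is nonincreasing, because $Q_s$ is a contraction. Also $w_t(0)=1$, and (3.3) gives
$$Q_sw_t=\frac{Z(t+s)}{Z(t)}\,w_{t+s}. \tag{3.4}$$
For $a\ge0$ put
$$c_a=\int_a^\infty q_1(0,x)\,w_1(x)\,m(dx)>0.$$
The next lemma is the main step of the proof.

**Lemma 3.2.**

(a) *For each $y\ge0$, $w_t(y)$ is nondecreasing in $t$.*

(b) *For $t\ge1$, $0\le x\le a$ and all $y\ge0$,*
$$0\le\frac{q_t(x,y)}{q_t(x,0)}-w_t(y)\le\frac{w_{t+1}(y)-w_t(y)}{c_a}.$$

(c) *For $t\ge1$ and $a\ge0$, we have $w_t(a)\le w_1(a)/c_a$.*

*Proof.* Fix $0\le z\le y$ and $s,t>0$. By (2.2), the function $R(x)=q_t(x,y)/q_t(x,z)$ is nondecreasing. By (3.3),
$$\frac{w_{t+s}(y)}{w_{t+s}(z)}=\int R\,d\beta,\qquad\text{where}\quad\beta(dx)=\frac{q_s(0,x)\,q_t(x,z)}{q_{t+s}(0,z)}\,m(dx) \tag{3.5}$$
is a probability measure. The integral is at least $R(0)=w_t(y)/w_t(z)$. Thus $w_{t+s}/w_t$ is a nondecreasing function on $[0,\infty)$. It equals $1$ at the origin, which proves (a).

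Now take $z=0$, $s=1$ and $t\ge1$. Since $Z(t)\ge Z(t+1)$ and $w_t/w_1$ is nondecreasing,
$$1\ge\beta([a,\infty))=\frac{Z(t)}{Z(t+1)}\int_a^\infty q_1(0,x)\,w_t(x)\,m(dx)\ge c_a\frac{w_t(a)}{w_1(a)}\ge c_a .$$
This proves (c). Finally, for $x\le a$, equation (3.5) gives
$$w_{t+1}(y)-w_t(y)=\int\big(R-R(0)\big)\,d\beta\ge c_a\big(R(x)-R(0)\big)\ge0,$$
which is (b). $\square$

### 3.3. A strong ratio limit theorem with a global bound

**Theorem 3.3.** *As $t\to\infty$, we have $w_t\uparrow1$ pointwise and $Z(t+s)/Z(t)\to1$ for every $s>0$. Moreover,*
$$\frac{q_t(x,y)}{Z(t)}\longrightarrow1\quad\text{for all }x,y\ge0, \tag{3.6}$$
$$\frac{q_t(x,y)}{Z(t)}\le C_a:=1+\frac1{c_a}\quad\text{whenever }t\ge1\text{ and }\min(x,y)\le a. \tag{3.7}$$

*Proof.* By Lemma 3.2(a) and (c), $w_t$ increases to a positive, locally bounded function $w$.

By the spectral theorem, $Z(2+t)=\langle q_1(0,\cdot),Q_tq_1(0,\cdot)\rangle$ is the Laplace transform of a nonzero finite measure on $[0,\infty)$. Let $\theta\ge0$ be the bottom of its support. Then $Z(t+s)/Z(t)\to e^{-\theta s}$. So by (3.4),
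$$0\le Q_sw_t\le w,\qquad Q_sw_t\to e^{-\theta s}w\quad\text{pointwise as }t\to\infty.$$

The function $f=\int_0^1Q_sw_t\,ds$ lies in $\mathcal D(H)$, and $Hf=w_t-Q_1w_t$. Since $w_t\in\mathcal D(H)$, the integral converges in the graph norm and may be evaluated pointwise. Thus (3.2) reads
$$\int_0^1Q_sw_t(y)\,ds=\int_0^1Q_sw_t(0)\,ds-V(w_t-Q_1w_t)(y).$$
Let $t\to\infty$, using dominated convergence, and divide by $\int_0^1e^{-\theta s}\,ds$. The result is
$$w=1-\theta\,Vw .$$

It follows that $-\frac1{2\rho}(\rho w')'=\theta w$ and $w(0)=1$. Also $w'(0)=0$, because $m([0,x])/\rho(x)=O(x)$. So $\varphi w$ solves $Lu=(\lambda_0+\theta)u$ with the same initial values as $\varphi$; that is, $\varphi w=\varphi_{\lambda_0+\theta}$. This function is positive on $(0,\infty)$, so Lemma 2.1 gives $\theta=0$. Hence $w=1$.

To finish, write
$$\frac{q_t(x,y)}{Z(t)}=w_t(x)\,\frac{q_t(x,y)}{q_t(x,0)}.$$
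Since $w_t\uparrow1$, Lemma 3.2(b) gives (3.6), and it gives (3.7) for $x\le a$. The case $y\le a$ follows by symmetry. $\square$

**Corollary 3.4.** *We have $\int q_s(x,y)\,m(dy)=1$ for all $s>0$ and $x\ge0$. Also $1/Z(t)\uparrow\int\varphi^2\,d\Gamma\in(0,\infty]$.*

*Proof.* Let $t\to\infty$ in (3.4) and use monotone convergence. At $x=0$ the resulting identity says that $1/Z(s)=\int w_s\,dm$. This increases to $m([0,\infty))=\int\varphi^2\,d\Gamma$. $\square$

## 4. Convergence to quasistationarity

Write $\nu(\varphi)=\int\varphi\,d\nu$. This is positive for every initial distribution, and finite if $\nu$ is compactly supported. The following theorem makes no assumption about $\kappa$ at infinity.

**Theorem 4.1.** *Let $\nu$ be an initial distribution with $\nu(\varphi)<\infty$.*

(a) *For every bounded Borel set $A$,*
$$\frac{e^{\lambda_0t}}{Z(t)}\,\mathbb P_\nu(X_t\in A)\longrightarrow\nu(\varphi)\int_A\varphi\,d\Gamma. \tag{4.1}$$
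*In particular, $X$ converges on compacta from $\nu$.*

(b) *If $\int\varphi\,d\Gamma=\infty$, then $X$ escapes to infinity from $\nu$.*

(c) *If $\int\varphi\,d\Gamma<\infty$, then $\pi(dy)=\varphi(y)\,\Gamma(dy)/\int\varphi\,d\Gamma$ is quasistationary. If in addition $\nu$ is compactly supported, then (4.1) holds for all Borel sets, $\mu_t^\nu\to\pi$ in total variation, and*
$$\mathbb P_\nu(\tau_\partial>t+s\mid\tau_\partial>t)\longrightarrow e^{-\lambda_0s}.$$

*Proof.* The left side of (4.1) equals $\int_Ar_t\,\varphi\,d\Gamma$, where
$$r_t(y)=\int\frac{q_t(x,y)}{Z(t)}\,\varphi(x)\,\nu(dx).$$
By (3.6), (3.7) and dominated convergence, $r_t(y)\to\nu(\varphi)$ for every $y$. By (3.7), $r_t\le C_a\nu(\varphi)$ on $[0,a]$ for $t\ge1$. This proves (a).

In case (b), Fatou's lemma gives $\int r_t\varphi\,d\Gamma\to\infty$. Therefore
$$\mu_t^\nu([0,z])=\frac{\int_0^zr_t\varphi\,d\Gamma}{\int_0^\infty r_t\varphi\,d\Gamma}\longrightarrow0 .$$

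In case (c), Corollary 3.4 and symmetry give $\int\varphi(x)p(t,x,y)\,\Gamma(dx)=e^{-\lambda_0t}\varphi(y)$. So $\pi$ is quasistationary. If $\nu$ is carried by $[0,a]$, then (3.7) gives $r_t\le C_a\nu(\varphi)$ on the whole half-line. Hence $r_t\varphi\to\nu(\varphi)\varphi$ in $L^1(\Gamma)$. This yields (4.1) for all $A$, and convergence in total variation. The last assertion follows by taking $A=I$ and using $Z(t+s)/Z(t)\to1$. $\square$

## 5. The integrability of the principal eigenfunction

It remains to decide when $\varphi\in L^1(\Gamma)$. Put $J_\lambda=\frac12\gamma\varphi_\lambda'$ and $J=J_{\lambda_0}$. Integrating the eigenvalue equation gives
$$J_\lambda(y)-J_\lambda(x)=\int_x^y(\kappa-\lambda)\,\varphi_\lambda\,d\Gamma. \tag{5.1}$$

### 5.1. High killing at $\infty$

**Theorem 5.1.** *Suppose that $\liminf_{x\to\infty}\kappa(x)>\lambda_0$. Then $\varphi\in L^1(\Gamma)\cap L^2(\Gamma)$, and $\mu_t^\nu\to\pi$ for every compactly supported $\nu$. Moreover, for $x\in I$ and every Borel set $A$,*
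$$e^{\lambda_0t}\,\mathbb P_x(X_t\in A)\longrightarrow\frac{\varphi(x)\int_A\varphi\,d\Gamma}{\int\varphi^2\,d\Gamma}.$$

*Proof.* Choose $a,\varepsilon>0$ with $\kappa\ge\lambda_0+\varepsilon$ on $[a,\infty)$. We claim that $J\le0$ there.

Suppose instead that $J(c)>0$ for some $c\ge a$. As $\lambda\to\lambda_0$, we have $\varphi_\lambda\to\varphi$ in $C^1([0,c])$. These functions share their initial values, and either $\varphi(0)>0$ or $\varphi'(0)>0$. So for some $\lambda\in(\lambda_0,\lambda_0+\varepsilon)$ we have both $\varphi_\lambda>0$ on $(0,c]$ and $J_\lambda(c)>0$. By (5.1), $J_\lambda$ increases to the right of $c$ for as long as $\varphi_\lambda$ is positive. Hence $\varphi_\lambda$ keeps increasing and never vanishes. This contradicts Lemma 2.1 and proves the claim.

Now (5.1) gives, for all $y\ge a$,
$$\varepsilon\int_a^y\varphi\,d\Gamma\le J(y)-J(a)\le-J(a).$$
Thus $\varphi\in L^1(\Gamma)$. Since $\varphi$ is nonincreasing on $[a,\infty)$, it is bounded, so $\varphi\in L^2(\Gamma)$ as well. The remaining assertions follow from Theorem 4.1(c) and Corollary 3.4. $\square$

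### 5.2. Low killing at $\infty$: The recurrent case

From now on assume that $\limsup_{x\to\infty}\kappa(x)<\lambda_0$. Choose $a,\varepsilon>0$ with $\kappa\le\lambda_0-\varepsilon$ on $[a,\infty)$. By (5.1), $J$ decreases there. Hence
$$0<\varphi(y)\le\varphi(x)+2J(x)\int_x^y\gamma(z)^{-1}\,dz,\qquad a\le x\le y. \tag{5.2}$$

**Theorem 5.2.** *Suppose that $\limsup_{x\to\infty}\kappa(x)<\lambda_0$ and $\int_0^\infty\gamma^{-1}\,dx=\infty$. Then $\varphi\in L^1(\Gamma)$. For every compactly supported $\nu$ we have $\mu_t^\nu\to\pi$, and the asymptotic killing rate is $\lambda_0$.*

*Proof.* Letting $y\to\infty$ in (5.2) shows that $J\ge0$ on $[a,\infty)$. By (5.1), for all $y\ge a$,
$$\varepsilon\int_a^y\varphi\,d\Gamma\le J(a)-J(y)\le J(a).$$
Now apply Theorem 4.1(c). $\square$

### 5.3. Low killing at $\infty$: The transient case

**Theorem 5.3.** *Suppose that $\limsup_{x\to\infty}\kappa(x)<\lambda_0$ and $\int_0^\infty\gamma^{-1}\,dx<\infty$. Then $\int\varphi\,d\Gamma=\infty$, and $X$ escapes to infinity from every initial distribution $\nu$, compactly supported or not. If $\kappa(x)\to K$ as $x\to\infty$, then for every $z>0$,*
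$$\lim_{t\to\infty}\frac1t\log\mathbb P_\nu(X_t\le z\mid\tau_\partial>t)=-(\lambda_0-K). \tag{5.3}$$

*Proof.* Put $S(x)=\int_x^\infty\gamma(z)^{-1}\,dz$, and regard $\varphi$ on $[a,\infty)$ as a function of $S\in(0,S(a)]$. Its derivative $d\varphi/dS=-2J$ increases with $x$, and so decreases with $S$. Thus $\varphi$ is a positive concave function of $S$, which gives
$$\varphi(x)\ge\frac{\varphi(a)}{S(a)}\,S(x),\qquad x\ge a .$$
By Tonelli's theorem, $\int_a^\infty S\,d\Gamma$ is the integral in (2.1), which is infinite. So $\int\varphi\,d\Gamma=\infty$.

By (5.2) with $x=a$, the function $\varphi$ is bounded. Hence $\nu(\varphi)<\infty$ for every $\nu$, and Theorem 4.1(b) gives escape.

Now suppose that $\kappa\to K$. Started at $y>c$, the unkilled process ever reaches $c$ with probability $S(y)/S(c)$, which tends to $0$ as $y\to\infty$. Since $c$ is arbitrary and there is no explosion, $\mathbb P_y(\tau_\partial>1)\to e^{-K}$ as $y\to\infty$. Because the process escapes,
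$$\frac{\mathbb P_\nu(\tau_\partial>t+1)}{\mathbb P_\nu(\tau_\partial>t)}=\int\mathbb P_y(\tau_\partial>1)\,\mu_t^\nu(dy)\longrightarrow e^{-K}.$$
Summing logarithms over integer times and using monotonicity in $t$, we obtain
$$\log\mathbb P_\nu(\tau_\partial>t)=-Kt+o(t).$$
In the same way, $Z(t+1)/Z(t)\to1$ gives $\log Z(t)=o(t)$. So by (4.1),
$$\log\mathbb P_\nu(X_t\le z)=-\lambda_0t+o(t).$$
Subtracting the two estimates proves (5.3). $\square$
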